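\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\cond}[1]{\textup{(#1)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Fedder-type criterion]
{A short proof of the Fedder-type criterion for quasi-$F^e$-splitting}
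\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshikawa's Fedder-type criterion expresses the $n$-quasi-$F^e$-splitting of a
hypersurface $R/fR$ by congruences in a lift $A$ of $R$. We give a short proof,
which replaces the Witt dualizing module of $R$ and its trace maps by linear
forms with values in $A/p^n$. The same argument yields the criterion for
quasi-$F$-regularity.
\end{abstract}

\maketitle

\section{Introduction}

Yobuko \cite{Yob19} used Witt vectors to weaken Frobenius splitting to
quasi-$F$-splitting, and Kawakami, Takamatsu and Yoshikawa \cite{KTY} extended
Fedder's criterion \cite{Fed83} to this notion. Its iterated forms,
quasi-$F^e$-splitting and quasi-$F$-regularity, are due to Tanaka, Witaszek and
Yobuko \cite{TWY}; see also \cite{KTTWYY}. Yoshikawa \cite{Yos25b} found
Fedder-type criteria for both, which have since been used to compute the heights
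of rational double points \cite{TY26}.

The purpose of this paper is to prove Yoshikawa's criteria by a shorter route.
We use the following definitions, as in \cite{Yos25b}.

\begin{definition}[\cite{TWY}]
Let $S$ be an $F$-finite Gorenstein local $\F_p$-algebra, $c\in S$, and
$e,n\geq1$. Let $W_n\omega_S$ be a dualizing module of $W_n(S)$ and put
$(-)^*:=\Hom_{W_n(S)}(-,W_n\omega_S)$. With $\rho^e_c(\alpha):=[c]F^e(\alpha)$,
form the pushout of $W_n(S)$-modules
\[
\begin{tikzcd}
W_n(S) \ar[r,"\rho^e_c"] \ar[d,"\Res"'] & F^e_*W_n(S) \ar[d]\\
S \ar[r,"\Phi^e_{S,c,n}"'] & Q^e_{S,c,n}.
\end{tikzcd}
\]
The ring $S$ is \emph{$n$-quasi-$F^e$-split} when $(\Phi^e_{S,1,n})^*$ is
surjective. It is \emph{$n$-quasi-$F$-regular} when, for each non-zero divisor
$c$, the map $(\Phi^e_{S,c,n})^*$ is surjective for all large $e$.
\end{definition}

Let $A$ be a regular local ring with a regular system of parameters
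$p,x_1,\ldots,x_N$, and let $\phi\colon A\to A$ be a finite lift of Frobenius.
The basic example is $W(k)[[x_1,\ldots,x_N]]$ with $k$ perfect. Put $R:=A/pA$
and $\m:=(x_1,\ldots,x_N)A$, and fix a generator $u$ of the $\phi_*A$-module
$\Hom_A(\phi_*A,A)$. We abbreviate $u^j(\phi^j_*a)$ to $u^j(a)$.

\begin{theoremA}[{\cite[Theorems A and 5.7]{Yos25b}}]\label{thmA}
Let $n,e\geq1$, and let $f\in A$ be such that $f,p$ is a regular sequence. The
ring $R/fR$ is $n$-quasi-$F^e$-split if and only if some $g\in A$ has the
following properties:
\begin{itemize}
\item[\cond{D1}] $u^{e+r-1}(g)\in(p^r)$ for $1\leq r\leq n-1$;
\item[\cond{D2}] $g\equiv\sum_{r=0}^{n-1}p^rg_r \pmod{p^n}$ for some $g_r\in A$
with $u^r(g_r)\in(f^{p^{e+n-r-1}-1},p^n)$;
\item[\cond{D3}] $u^{e+n-1}(g)\notin(\m,p^n)$.
\end{itemize}
\end{theoremA}

The only earlier proof known to us is the original one. It studies
$W_n(R)$-linear maps into $W_n\omega_R$. This requires presenting $W_n\omega_R$
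as a quotient of $A/p^n$, comparing the presentation with the duals of $F$, $V$
and $\Res$, computing its kernel, and analyzing divisibility by $[f]$ in
$W_n\omega_R$ \cite[Sections 3--5]{Yos25b}.

We avoid these steps by dualizing over the Gorenstein ring $\Lambda:=A/p^n$ and
allowing $f$ in denominators. The proof then rests on the single expression
\[
\theta_g(\alpha)=u^{e+n-1}\bigl(g\,w(\alpha)/f^{p^{e+n-1}}\bigr),
\]
where $w$ is the last ghost component, and on three facts.
\begin{enumerate}
\item The $\Lambda$-linear forms on $F^e_*W_n(fR)$ are the $\theta_g$ with $g$
satisfying \cond{D2} (Proposition~\ref{prop:forms}).
\item Conditions \cond{D1} and \cond{D3} say that $\theta_g\circ F^e$ is a unit
multiple of the form $\varepsilon(\alpha)=p^{n-1}\alpha_0/f$ on $W_n(fR)$
(Lemma~\ref{lem:frob}).
\item The ring $R/fR$ is $n$-quasi-$F^e$-split exactly when $\varepsilon$
extends along $F^e$ (Proposition~\ref{prop:extend}).
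\end{enumerate}
Only basic facts on Witt vectors and canonical modules are used. Adding a lemma
on test elements gives the second criterion.

\begin{theoremA}[{cf.\ \cite[Theorem 5.12]{Yos25b}}]\label{thmB}
Let $n$ and $f$ be as above, and assume that $S:=R/fR$ is reduced. Let $t$
belong to the test ideal $\tau(S)$, and let $c\in A$ map to a non-zero divisor
of $S$ lying in $t^2S$. Then $S$ is $n$-quasi-$F$-regular if and only if there
are $e\geq1$ and $g\in A$ such that $g$ satisfies \cond{D2} and $gc^{p^{n-1}}$
satisfies \cond{D1} and \cond{D3}.
\end{theoremA}

In \cite{Yos25b} the image of $c$ is taken in $t^4S$. The statement there is
printed with $c^{p^n-1}$, whereas its proof uses $c^{p^{n-1}}$; see
Remark~\ref{rem:exponent}.

Several ingredients are borrowed. The idea of describing homomorphisms by a
Frobenius lift and the ghost component modulo $p^n$ is Yoshikawa's, and our
Propositions~\ref{prop:forms} and~\ref{prop:extend} are $\Lambda$-valued
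counterparts of \cite[Propositions 5.5 and 2.3]{Yos25b}. For $n=1$,
Proposition~\ref{prop:forms} is essentially Fedder's lemma \cite{Fed83}. The
induction with $t^2$ in Lemma~\ref{lem:test} comes from \cite{KTTWYY}. No result
of these papers is assumed.

\section{Preliminary}

\subsection{Notation}\label{ss:notation}
We keep $A,\phi,u,R,\m$ from the introduction, and fix $n\geq1$ and
$f\in A\setminus pA$. Until Subsection~\ref{ss:duality}, and again in
Section~\ref{sec:forms}, the element $f$ is allowed to be a unit.

\begin{enumerate}
\item We put $\Lambda:=A/p^n$ and $L:=\Lambda[1/f]\supseteq\Lambda$. A
\emph{form} on a $\Lambda$-module $M$ is an element of
$D(M):=\Hom_\Lambda(M,\Lambda)$. If $pM=0$, every form on $M$ takes values in
$p^{n-1}\Lambda\simeq R$.

\item As $A$ is regular and $\phi$ is finite, $\phi^j_*A$ is a free $A$-module
for $j\geq0$. By adjunction, $u^j$ generates its dual. Thus $\phi^j_*\Lambda$ is
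free over $\Lambda$, and its forms are the maps $u^j(h\,\cdot)$ with
$h\in\Lambda$. In particular, $u^j$ is surjective, and $u^j(b\Lambda)=0$ forces
$b=0$ in $\Lambda$. Likewise, the forms on $F^j_*R$ are the maps
$p^{n-1}u^j(h\,\cdot)$.

\item Since $\phi(f)-f^p$ is nilpotent in $\Lambda$, we have
$L=\Lambda[1/\phi(f)]$. Hence $\phi$ and $u$ extend to $L$ by localization, and
$u(\phi(a)b)=a\,u(b)$ for $a,b\in L$.

\item The entries of a Witt vector $\alpha$ are $\alpha_0,\alpha_1,\ldots$, and
$F$, $V$, $[\,\cdot\,]$ have their usual meaning \cite[II, \S6]{Ser79}. For an
ideal $I$, the vectors of length $n$ with all entries in $I$ form the ideal
$W_n(I)$.
\end{enumerate}

\subsection{Ghost components}
Recall that $a\equiv b\pmod p$ implies $a^{p^i}\equiv b^{p^i}\pmod{p^{i+1}}$.
For $0\leq j\leq n-1$, the $j$-th ghost component therefore gives a ring
homomorphism
\[
w_j\colon W_n(R[1/f])\to L/p^{j+1},\qquad
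w_j(\alpha)=\sum_{i=0}^jp^i\,\widetilde\alpha_i^{\,p^{j-i}},
\]
where $\widetilde\alpha_i\in L$ is any lift of $\alpha_i$. Put $w:=w_{n-1}$.
Using $\phi^r(\widetilde\alpha_i)$ as a lift of $\alpha_i^{p^r}$, we read off
\begin{equation}\label{eq:ghost}
w(F\alpha)=\phi(w(\alpha)),\qquad
p^rw(\alpha)=p^r\phi^r(w_{n-1-r}(\alpha))\quad(0\leq r\leq n-1).
\end{equation}

By the Dwork--Cartier lemma \cite[Chapter 0, \S1.3]{Ill79}, there is a ring
homomorphism $A\to W(A)$ sending $a$ to the vector with ghost components
$a,\phi(a),\phi^2(a),\ldots$. It induces $s\colon\Lambda\to W_n(R)$ and, by
localization, $s\colon L\to W_n(R[1/f])$. We have $s(a)_0=a\bmod p$ and
\begin{equation}\label{eq:Vs}
w(V^is(a))=p^i\phi^{n-1-i}(a)\qquad(a\in L,\ 0\leq i\leq n-1).
\end{equation}
Clearing one entry at a time, we can write any element of $W_n(R[1/f])$ as
$\sum_{i=0}^{n-1}V^is(b_i)$ with $b_i\in L$ (cf.\ \cite[Section 3]{Yos25a}).

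All $W_n(R)$-modules are viewed as $\Lambda$-modules through $s$. Let $B$ be
$R$, $fR$ or $R/fR$, and filter $F^e_*W_n(B)$ by the number of initial zero
entries. The map $\alpha\mapsto\alpha_j$ identifies the $j$-th graded piece with
$F^{e+j}_*B$. In particular, $F^e_*W_n(B)$ is finite over $\Lambda$.

\subsection{Duality}\label{ss:duality}
We use two standard facts about a Cohen--Macaulay local ring $B$ with a
canonical module $\omega_B$, which is unique up to isomorphism
\cite[Theorems 3.3.4, 3.3.7 and 3.3.10]{BH98}.
\begin{itemize}
\item[(G1)] If $M$ is a finite Cohen--Macaulay $B$-module, then
$\Ext^i_B(M,\omega_B)=0$ for $i\neq\dim B-\dim M$.
\item[(G2)] If $B\to C$ is a finite map of Cohen--Macaulay local rings, then
$\omega_C\simeq\Ext_B^{\dim B-\dim C}(C,\omega_B)$.
\end{itemize}

Suppose that $f$ is not a unit, and put $S:=R/fR$. The ring $\Lambda$ is
Gorenstein of dimension $N$. By the filtration above, $F^e_*W_n(R)$ and
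$F^e_*W_n(S)$ are Cohen--Macaulay of dimensions $N$ and $N-1$. Hence
\begin{equation}\label{eq:vanish}
\Ext^1_\Lambda(R,\Lambda)=\Ext^1_\Lambda(F^e_*W_n(R),\Lambda)=0\qquad(e\geq0),
\end{equation}
and $W_n\omega_S\simeq\Ext^1_\Lambda(W_n(S),\Lambda)$. The element $f$ acts
nilpotently on any $W_n(S)$-module $M$ and bijectively on $L$, so
$\Ext^1_\Lambda(M,\Lambda)\simeq\Hom_\Lambda(M,L/\Lambda)$. Adjunction now gives
an isomorphism, natural in $M$,
\begin{equation}\label{eq:dual}
M^*\simeq\Hom_{W_n(S)}\bigl(M,\Hom_\Lambda(W_n(S),L/\Lambda)\bigr)
\simeq\Ext^1_\Lambda(M,\Lambda).
\end{equation}

\section{Structure of
\texorpdfstring{$\Hom_\Lambda(F^e_*W_n(fR),\Lambda)$}{the module of forms}}
\label{sec:forms}

\begin{notation}\label{not:theta}
In the setting of Subsection~\ref{ss:notation}, let $e\geq0$ and
$\ell:=e+n-1$. For $g\in A$, define
\[
\theta_g\colon F^e_*W_n(R[1/f])\to L,\qquad
\theta_g(\alpha):=u^\ell\bigl(g\,w(\alpha)/f^{p^\ell}\bigr).
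\]
This map is $\Lambda$-linear because $w(F^es(a))=\phi^\ell(a)$. It is additive
in $g$ and depends only on $g$ modulo $p^n$. We also define a form $\varepsilon$
on $W_n(fR)$ by $\varepsilon(\alpha):=p^{n-1}\alpha_0/f$.
\end{notation}

\begin{proposition}\label{prop:forms}
In Notation~\ref{not:theta}, the forms on $F^e_*W_n(fR)$ are exactly the
restrictions of the maps $\theta_g$ with $g$ satisfying \cond{D2}.
\end{proposition}

\begin{proof}
Let $r,j\geq0$ with $r+j=n-1$, and let $g_r,h\in A$ satisfy
\begin{equation}\label{eq:gr}
u^r(g_r)\equiv f^{p^{e+j}-1}h\pmod{p^n}.
\end{equation}
Applying \eqref{eq:ghost} to $\alpha/[f^{p^e}]$, we get
\begin{equation}\label{eq:key}
\theta_{p^rg_r}(\alpha)
=p^ru^\ell\Bigl(g_r\,\phi^r\bigl(w_j(\alpha)/f^{p^{e+j}}\bigr)\Bigr)
=p^ru^{e+j}\bigl(h\,w_j(\alpha)/f\bigr).
\end{equation}
If $\alpha\in W_n(fR)$, its entries lift to $f\Lambda$, so the right-hand side
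lies in $\Lambda$. Summing over $r$ shows that $\theta_g$ restricts to a form
whenever $g$ satisfies \cond{D2}.

For the converse, let $M_j\subseteq F^e_*W_n(fR)$ consist of the vectors with
$\alpha_0=\cdots=\alpha_{j-1}=0$. Suppose that a form $\theta$ vanishes on
$M_{j+1}$. Since $\alpha\mapsto\alpha_j/f$ identifies $M_j/M_{j+1}$ with
$F^{e+j}_*R$, there is $h\in A$ with
\[
\theta(\alpha)=p^{n-1}u^{e+j}(h\,\alpha_j/f)\qquad(\alpha\in M_j).
\]
Put $r:=n-1-j$ and use the surjectivity of $u^r$ to choose $g_r$ satisfying
\eqref{eq:gr}. On $M_j$ we have $w_j(\alpha)=p^j\alpha_j$, so \eqref{eq:key}
shows that the form $\theta-\theta_{p^rg_r}$ vanishes on $M_j$. Every form
vanishes on $M_n=0$. Performing this step for $j=n-1,\ldots,0$ writes it as
$\theta_g$ with $g=\sum_rp^rg_r$ as in \cond{D2}.
\end{proof}

\begin{lemma}\label{lem:frob}
In Notation~\ref{not:theta}, let $g,a\in A$. Then
$\theta_g\circ F^e=a\varepsilon$ on $W_n(fR)$ if and only if $g$ satisfies
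\cond{D1} and $u^\ell(g)\equiv p^{n-1}a\pmod{p^n}$.
\end{lemma}

\begin{proof}
After the substitution $i=n-r$, condition \cond{D1} says that
$p^iu^{\ell-i}(g)=0$ in $\Lambda$ for $1\leq i\leq n-1$. For $b\in L$ and
$0\leq i\leq n-1$, formulas \eqref{eq:ghost} and \eqref{eq:Vs} give
\begin{equation}\label{eq:test}
\theta_g\bigl(F^e([f]\,V^is(b))\bigr)
=u^\ell\bigl(g\,p^i\phi^{\ell-i}(b)\bigr)
=u^i\bigl(b\,p^iu^{\ell-i}(g)\bigr).
\end{equation}

Assume $\theta_g\circ F^e=a\varepsilon$ on $W_n(fR)$. For $i\geq1$, the
left-hand side of \eqref{eq:test} is zero for all $b\in\Lambda$, whence
$p^iu^{\ell-i}(g)=0$. For $i=0$ and $b=1$, we obtain $u^\ell(g)=p^{n-1}a$ in
$\Lambda$.

Conversely, assume these equalities. Write $\alpha\in W_n(fR)$ as
$[f]\sum_iV^is(b_i)$ with $b_i\in L$, so that $b_0$ lifts $\alpha_0/f$. By
\eqref{eq:test}, only $i=0$ contributes, and
$\theta_g(F^e\alpha)=b_0u^\ell(g)=a\varepsilon(\alpha)$.
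\end{proof}

\section{The criteria for
\texorpdfstring{quasi-$F^e$-splitting and quasi-$F$-regularity}
{quasi-Fe-splitting and quasi-F-regularity}}

\begin{notation}\label{not:S}
We keep Notation~\ref{not:theta}, assume that $e\geq1$ and that $f,p$ is a
regular sequence, and put $S:=R/fR$. By \eqref{eq:vanish} and \eqref{eq:dual},
there is an exact sequence
\[
D(R)\to D(fR)\xrightarrow{\ \partial\ }S^*\to0.
\]
The first two terms are free $R$-modules generated by $y\mapsto p^{n-1}y$ and
$y\mapsto p^{n-1}y/f$. Hence the image $\eta$ of the latter form is a basis of
the $S$-module $S^*$.

For $c\in A$, we write $\rho^e_c$ for $\alpha\mapsto[c]F^e(\alpha)$ on $W_n(R)$
and $W_n(fR)$ as well, and we consider the condition
\begin{equation}\label{eq:c}
u^e(c^{p^{n-1}}A)=A.
\end{equation}
It holds for $c=1$, the only case needed for Theorem~\ref{thmA}.
\end{notation}

\begin{proposition}\label{prop:extend}
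In Notation~\ref{not:S}, let $a\in A$. If $a\varepsilon=\theta\circ\rho^e_c$ for
some form $\theta$ on $F^e_*W_n(fR)$, then $a\eta\in\im(\Phi^e_{S,c,n})^*$. The
converse holds under \eqref{eq:c}.
\end{proposition}

\begin{proof}
Dualize $0\to W_n(fR)\to W_n(R)\to W_n(S)\to0$. By \eqref{eq:vanish} and
\eqref{eq:dual}, we get a commutative diagram with exact rows, whose vertical
maps are induced by $\rho^e_c$:
\[
\begin{tikzcd}[column sep=0.7cm]
D(F^e_*W_n(R)) \ar[r] \ar[d] & D(F^e_*W_n(fR)) \ar[r,"\partial"] \ar[d]
 & (F^e_*W_n(S))^* \ar[r] \ar[d] & 0\\
D(W_n(R)) \ar[r] & D(W_n(fR)) \ar[r,"\partial"] & W_n(S)^* \ar[r] & 0.
\end{tikzcd}
\]
Naturality of $\partial$ with respect to $\Res$ gives
$\partial(a\varepsilon)=\Res^*(a\eta)$. By the universal property of the
pushout, $a\eta\in\im(\Phi^e_{S,c,n})^*$ if and only if this element is in the
image of the right vertical map. The first assertion follows.

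For the converse, it suffices to show that the left vertical map is surjective,
since $\partial$ then identifies the cokernels of the other two. By
Proposition~\ref{prop:forms} with $e=0$ and $f=1$, any form on $W_n(R)$ is
$\alpha\mapsto u^{n-1}(b\,w(\alpha))$ for some $b\in A$. Use \eqref{eq:c} to
write $b=u^e(c^{p^{n-1}}b')$. Then
\[
u^\ell\bigl(b'\,w(\rho^e_c\alpha)\bigr)
=u^\ell\bigl(b'c^{p^{n-1}}\phi^e(w(\alpha))\bigr)
=u^{n-1}(b\,w(\alpha)),
\]
so the form $u^\ell(b'\,w(\cdot))$ on $F^e_*W_n(R)$ is a preimage.
\end{proof}

\begin{theorem}\label{thm:main}
In Notation~\ref{not:S}, suppose that some $g\in A$ satisfies \cond{D2} and that
$gc^{p^{n-1}}$ satisfies \cond{D1} and \cond{D3}. Then $(\Phi^e_{S,c,n})^*$ is
surjective. The converse holds under \eqref{eq:c}. In particular, taking $c=1$,
Theorem~\ref{thmA} holds.
\end{theorem}

\begin{proof}
For $g\in A$, put $g':=gc^{p^{n-1}}$. As $w([c])=c^{p^{n-1}}$, we have
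$\theta_g\circ\rho^e_c=\theta_{g'}\circ F^e$.

Let $g$ be as in the statement. By Proposition~\ref{prop:forms}, $\theta_g$ is a
form on $F^e_*W_n(fR)$. Condition \cond{D1} gives $u^\ell(g')=p^{n-1}a$ for some
$a\in A$, and $a$ is a unit by \cond{D3}. By Lemma~\ref{lem:frob},
$\theta_g\circ\rho^e_c=a\varepsilon$. Thus the generator $a\eta$ of $S^*$ lies
in $\im(\Phi^e_{S,c,n})^*$ by Proposition~\ref{prop:extend}.

Conversely, assume \eqref{eq:c} and that $(\Phi^e_{S,c,n})^*$ is surjective.
Propositions~\ref{prop:extend} and~\ref{prop:forms} give $g$ satisfying
\cond{D2} with $\theta_{g'}\circ F^e=\varepsilon$. By Lemma~\ref{lem:frob}, $g'$
satisfies \cond{D1} and $u^\ell(g')\equiv p^{n-1}\pmod{p^n}$. This implies
\cond{D3}, because $A/\m$ is a discrete valuation ring with uniformizer $p$.
\end{proof}

The rest of the paper concerns Theorem~\ref{thmB}. Assume that $S$ is reduced.
As $S$ is Gorenstein, $\Hom_S(F_*S,S)$ has a generator $v$ over $F_*S$. The test
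ideal $\tau=\tau(S)$ is the smallest ideal that contains a non-zero divisor and
satisfies $v(\tau)\subseteq\tau$ (see \cite{ST12}). We also note that, for a
finite ring map $\pi\colon W_n(S)\to W_m(S)$, fact (G2) and adjunction give an
isomorphism
\begin{equation}\label{eq:push}
(\pi_*M)^*\simeq\pi_*\Hom_{W_m(S)}(M,W_m\omega_S),
\end{equation}
natural in the $W_m(S)$-module $M$.

\begin{lemma}[cf.\ \cite{KTTWYY}]\label{lem:test}
Let $t\in\tau$ and let $d\in S$ be a non-zero divisor. For all large $e$, the
cokernel $K^e_n(d)$ of $(\rho^e_d)^*\colon(F^e_*W_n(S))^*\to W_n(S)^*$ is killed
by $[t^2]$. For $n=1$, it is killed by $t$.
\end{lemma}

\begin{proof}
We have $K^e_1(d)\simeq S/v^e(dS)$. If an ideal contains a non-zero divisor, so
does its image under $v$, as one checks at the minimal primes. Hence
$v(\tau)=\tau$ by minimality. The ideals $J_e:=v^e(d\tau)$ therefore satisfy
\[
J_e=v^{e+1}(d^p\tau)\subseteq J_{e+1}=v(J_e).
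\]
This chain stabilizes, and minimality gives
$\tau\subseteq J_e\subseteq v^e(dS)$ for large $e$. This proves the case $n=1$.

For $n\geq2$, consider
$0\to F_*W_{n-1}(S)\xrightarrow{V}W_n(S)\to S\to0$ and its push-forward by
$F^e$. Both remain exact under $(-)^*$ by (G1). Since
$\rho^e_d\circ V=V\circ\rho^e_{d^p}$, the snake lemma and \eqref{eq:push} give
an exact sequence
\[
K^e_1(d)\to K^e_n(d)\to F_*K^e_{n-1}(d^p).
\]
For large $e$, the element $[t]$ kills the left term. It acts on the right term
as $[t^p]$, which is zero by induction because $p\geq2$. So $[t^2]$ kills the
middle term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $S$ is $n$-quasi-$F$-regular. Since $c\notin pA$, for large $e$ we
have $c^{p^{n-1}}\notin(p,x_1^{p^e},\ldots,x_N^{p^e})$. Then $c^{p^{n-1}}$ is
part of an $A$-basis of $\phi^e_*A$, so \eqref{eq:c} holds, and
Theorem~\ref{thm:main} provides $g$.

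Conversely, suppose that $e$ and $g$ exist. By Theorem~\ref{thm:main}, we have
$\eta\circ\Res=\chi\circ\rho^e_c$ for some $\chi\in(F^e_*W_n(S))^*$. Write
$c=t^2c'$ in $S$, and let $d\in S$ be a non-zero divisor. By
Lemma~\ref{lem:test} and \eqref{eq:push} for $\pi=F^e$, for every large $e'$
there is $\chi'\in(F^{e+e'}_*W_n(S))^*$ with
$\chi([t^2]\beta)=\chi'(\rho^{e'}_d\beta)$ for all $\beta$. Taking
$\beta=[c']F^e\alpha$, we find
\[
\eta(\Res\alpha)=\chi'\bigl([c']^{p^{e'}}\rho^{e+e'}_d(\alpha)\bigr).
\]
Thus $\eta\circ\Res$ factors through $\rho^{e+e'}_d$, which means that
$(\Phi^{e+e'}_{S,d,n})^*$ is surjective.
\end{proof}

\begin{remark}\label{rem:exponent}
Theorem~\ref{thmB} fails if $c^{p^{n-1}}$ is replaced by $c^{p^n-1}$. Take
$A=W(k)[[x,y]]$ with $\phi(x)=x^p$ and $\phi(y)=y^p$, and let $u$ be dual to
$(xy)^{p-1}$ in the monomial basis. Let $n=2$ and $f=x^3+y^4$. Since
$f^{p^j-1}\in(x^{p^j},y^{p^j})$ for $j\geq1$, no element satisfies both
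\cond{D2} and \cond{D3}. By Theorem~\ref{thmA}, $S$ is not
$2$-quasi-$F$-regular.

Now choose $t=x^b\in\tau(S)$ and $c=x^a$ with $a\geq4b$ and $p\nmid a$. For large
$e$, the monomial $g_1:=(xy)^{p^{e+1}-1}/c^{p^2-1}$ lies in $A$ and has
$u(g_1)=0$. Hence $g:=pg_1$ satisfies \cond{D2}, while
$gc^{p^2-1}=p(xy)^{p^{e+1}-1}$ satisfies \cond{D1} and \cond{D3}.

The sufficient condition \cite[Corollary 5.13]{Yos25b}, which is the form used
in the examples of that paper, is unaffected. There $g$ lies in the ideal
$(f^{p^{e+n-1}-1},p^n)$, so the extra power of $c$ can be absorbed into $g$.
\end{remark}

\end{document}
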